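\documentclass[11pt]{amsart}
\usepackage[top=1in, bottom=1in, left=1.3in, right=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Crit}{Crit}
\newcommand{\PB}{\mathsf{P}^1}
\newcommand{\HB}{\mathsf{H}^1}
\newcommand{\DB}{\mathsf{D}}

\begin{document}
\title[Sharp bounds for nonarchimedean Lyapunov exponents]{Sharp lower bounds for nonarchimedean Lyapunov exponents of rational maps}
\author{Claude}
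\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a rational map of degree at least $2$ over a complete, algebraically closed nonarchimedean field of characteristic $0$, and let $\chi(f)$ be the infimum of the Lyapunov exponents of the cycles in its Berkovich Julia set. We show that every invariant Radon probability measure on the Julia set has exponent at least $\chi(f)$. If the Julia set contains exactly one critical point $c$, of local degree $m$, we show that the lower Lyapunov exponent at $f(c)$ is at least $\max\{\chi(f),m\chi(f)\}$, and that the corresponding bound on derivatives holds for every iterate up to a constant factor. Equality occurs for each sign of $\chi(f)$. This sharpens a theorem of Nie and removes its three assumptions that $f$ be a polynomial, be tame, and have no wandering nonclassical Julia points.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

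Throughout, $K$ is an algebraically closed field of characteristic $0$, complete for a nontrivial nonarchimedean absolute value $|\cdot|$. We let $p$ be the residue characteristic of $K$ when it is positive, and $p=e$ otherwise. All logarithms are to the base $p$.

A rational map $f\in K(z)$ of degree $d\ge2$ acts on the projective line $\mathbb{P}^1$, on the Berkovich line $\PB$, and on $\HB:=\PB\setminus\mathbb{P}^1$. We write $J(f)\subset\PB$ for its Julia set, $J_I(f):=J(f)\cap\mathbb{P}^1$ for the classical Julia set, and $\Crit(f)\subset\mathbb{P}^1$ for the set of critical points. Let $\dist$ be the chordal metric and let $f^\#$ be the chordal derivative, extended continuously to $\PB$. The \emph{lower Lyapunov exponent} at $\xi\in\PB$ is
$$L_f^-(\xi):=\liminf_{n\to\infty}\frac1n\log (f^n)^\#(\xi),$$
and we write $L_f(\xi)$ when the limit exists. The \emph{Lyapunov exponent} of an $f$-invariant Radon probability measure $\mu$ is $L(f,\mu):=\int\log f^\#\,d\mu$.

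Our purpose is to give optimal lower bounds for these exponents, for measures on $J(f)$ and above all at Julia critical values.

\subsection{Statement of main results}\label{sec:results}

As in \cite{Nie22}, put
$$\kappa_d:=\min_{1\le\ell\le d}\log|\ell|\quad\text{and}\quad\kappa(f):=\min_{\xi\in\PB}\log|\deg_\xi f|.$$
The map $f$ is \emph{tame} if the points of local degree at least $2$ lie in a finite tree. This is automatic in residue characteristic $0$. Our bounds are in terms of
$$\chi(f):=\inf\{L_f(\omega):\omega\in J(f)\ \text{is periodic}\},$$
where periodic points in $\HB$ are allowed. One has
\begin{equation}\label{equ:chi}
\kappa_d\le\kappa(f)\le\chi(f)<\infty,\qquad\text{and}\qquad \chi(f)\ge0\ \text{ if $f$ is tame};
\end{equation}
see Lemma \ref{lem:cycles}. We first determine the best lower bound for measures, for each map.

\begin{theorem}\label{thm:bound}
Let $f\in K(z)$ have degree at least $2$. For every $f$-invariant Radon probability measure $\mu$ on $J(f)$, the function $\log f^\#$ is $\mu$-integrable and $L_f(\xi)\ge\chi(f)$ for $\mu$-almost every $\xi$. Consequently
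$$\inf_\mu L(f,\mu)=\chi(f).$$
\end{theorem}

An almost everywhere statement gives no information about the orbit of a critical point. Nie \cite[Theorem 1.4]{Nie22} proved that $|(f^n)'(f(c))|$ is bounded away from $0$ when $f$ is a tame polynomial with no wandering Julia point in $\HB$ and $c$ is its only Julia critical point. Our main result keeps only the last assumption and gives the sharp rate.

\begin{theorem}\label{thm:main}
Let $f\in K(z)$ have degree at least $2$. Suppose that $J(f)$ contains exactly one critical point $c$, and let $m=\deg_cf$. Then there is $\alpha>0$ such that for every $n\ge1$,
\begin{equation}\label{equ:main}
\log(f^n)^\#(f(c))\ge n\max\{\chi(f),m\chi(f)\}-\alpha.
\end{equation}
In particular, $L_f^-(f(c))\ge\max\{\chi(f),m\chi(f)\}$.
\end{theorem}

Together with \eqref{equ:chi}, this gives the following at once.

\begin{corollary}\label{cor:main}
Let $f$ and $c$ be as in Theorem \ref{thm:main}.
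\begin{enumerate}
\item We have $(f^n)^\#(f(c))\ge p^{n\kappa(f)-\alpha}$ for all $n\ge1$, so $L^-_f(f(c))\ge\kappa_d$.
\item If $f$ is tame, then $(f^n)^\#(f(c))\ge p^{-\alpha}$ for all $n\ge1$, so $L^-_f(f(c))\ge0$.
\item If $\chi(f)>0$, then $f$ satisfies the Collet--Eckmann condition $L_f^-(f(c))>0$.
\end{enumerate}
\end{corollary}

Neither term of the maximum in \eqref{equ:main} can be improved, even for polynomials.

\begin{proposition}\label{prop:sharp}
There are polynomials $f\in K[z]$ with exactly one Julia critical point $c$ of each of the following kinds.
\begin{enumerate}
\item For any $m\ge2$ with $|m(m+1)|=1$, one with $\deg_cf=m$ and
$$L_f(f(c))=m\chi(f)>0.$$
\item For any $N\ge2$ with $\log|N|=\kappa_{N+2}$, one of degree $d=N+2$ with
$$L_f^-(f(c))=\chi(f)=\kappa(f)=\kappa_d.$$
\end{enumerate}
\end{proposition}

In residue characteristic $0$, statement (2) applies to every $N$ and gives the exponent $0$. In positive residue characteristic, it applies to every power $N=p^k\ge3$ and gives a negative exponent. Thus the exponent at the only Julia critical value can be negative, and tameness cannot be omitted from Corollary \ref{cor:main}(2).

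We deduce Theorems \ref{thm:bound} and \ref{thm:main} from two inequalities that hold for every rational map. For a critical point $c$ and $n\ge1$, set
$$\Delta_n(c):=\min_{1\le j\le n}\dist\big(f^j(c),\Crit(f)\setminus\{c\}\big).$$

\begin{theorem}\label{thm:general}
Let $f\in K(z)$ have degree $d\ge2$, and let $\theta:=9d^3(d+1)$. There is $\alpha>0$ such that the following hold for every $n\ge1$.
\begin{enumerate}
\item For every $x\in J_I(f)$,
$$\log(f^n)^\#(x)\ge n\chi(f)-\alpha+\theta\min_{0\le j<n}\log\dist(f^j(x),\Crit(f)).$$
\item For every $c\in\Crit(f)\cap J(f)$, with $m=\deg_cf$,
$$\log(f^n)^\#(f(c))\ge n\max\{\chi(f),m\chi(f)\}-\alpha+\theta\log\Delta_n(c).$$
\end{enumerate}
\end{theorem}

In (2), the returns of $c$ close to itself cost nothing, and among the approaches to other critical points only the closest one is counted. We do not claim that $\theta$ is optimal. Some multiple of $\log\Delta_n(c)$ is needed, however, as shown by \cite[Example 7.1]{Nie22} and by the last part of the next corollary.

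\begin{corollary}\label{cor:several}
Let $f\in K(z)$ have degree at least $2$, let $c\in\Crit(f)\cap J(f)$, and let $m=\deg_cf$. If $\log\Delta_n(c)=o(n)$, then $L_f^-(f(c))\ge\max\{\chi(f),m\chi(f)\}$. Moreover, $L_f^-(f(c))=-\infty$ if and only if $\liminf_n\frac1n\log\Delta_n(c)=-\infty$.
\end{corollary}

\subsection{Motivation and background}

Nonarchimedean Lyapunov exponents can be negative on the Julia set, as the map $z^p$ over $\mathbb{C}_p$ shows. Jacobs \cite{Jacobs19} bounded the exponent of the equilibrium measure from below. Nie \cite[Theorem 1.1]{Nie22} obtained the bound $\kappa(f)$ for ergodic measures on the Julia set of a polynomial, under an integrability condition on $\log\diam$. Favre and Rivera-Letelier \cite[Th\'eor\`eme 3.6 and Corollaire 3.7]{Favre25} related the exponents of measures on $\HB$ to wild ramification. They deduced that, for any rational map, an ergodic measure not carried by an attracting cycle has exponent at least $\kappa_d$, and at least $0$ in the tame case. What is new in Theorem \ref{thm:bound} is that these bounds are replaced by the exact infimum. At Julia critical values, the only earlier lower bounds known to us are those of \cite{Nie22}.

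The complex theory provides the models for these questions. Przytycki \cite{Przytycki93} proved that invariant measures on the Julia set have nonnegative exponents. Przytycki, Rivera-Letelier and Smirnov \cite{PRS03} showed that the infimum of these exponents is determined by the repelling cycles, and Theorem \ref{thm:bound} is the analogue of their result. Levin, Przytycki and Shen \cite{Levin16} proved that a unicritical polynomial with no attracting cycle in $\mathbb{C}$ has nonnegative lower exponent at its critical value. Corollary \ref{cor:main}(3) corresponds to theorems of Nowicki and Sands \cite{Nowicki98} for unimodal maps, and of \cite{Przytycki00,PRS03} for complex maps with one Julia critical point.

\subsection{Brief overview of the proofs}

We first study the derivative of $f^k$ along a segment obtained by lifting a segment of $\HB$ under $f^k$. Its logarithm is Lipschitz with a constant independent of $k$, even with wild ramification. For a polynomial it also decreases as the disks get smaller. Poles destroy this monotonicity, but we show that the total failure is controlled by the length of a fixed finite union of segments. A closing argument then compares derivatives at iterated preimages with derivatives at periodic points. We record these facts in a function $u$ satisfying $\log\|f'\|-\chi(f)\ge u\circ f-u$. Its definition as an infimum over backward orbits is the usual construction of a subaction in ergodic optimization; see for instance Ma\~n\'e \cite{Mane96}.

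Next we pull a disk back along an orbit, shrinking it whenever it would meet a pole or a critical point. Such telescopes are used in \cite{Levin16}. The parts that we discard are pairwise disjoint segments, because an overlap would produce a disk that meets $J(f)$ and is mapped into itself. This disjointness takes the place of the comparison of edges that Nie makes with marked grids. It allows us to sum the inequality for $u$ with an error that does not count the number of times we shrink. The factor $m$ comes from an exact computation at the returns to $c$.

\subsection*{Structure of the paper}
Section \ref{sec:background} fixes notation and a convenient coordinate. Section \ref{sec:lifts} treats lifted segments, and Section \ref{sec:potential} constructs $u$. Theorems \ref{thm:bound} and \ref{thm:general}(1) are proved in Section \ref{sec:proof1}, and the bounds at critical values in Section \ref{sec:proof2}. The examples in Section \ref{sec:ex} prove Proposition \ref{prop:sharp}.

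\section{Rational dynamics background}\label{sec:background}

The facts recalled without proof in this section are standard; see \cite{Baker10,Benedetto19}.

\subsection{Berkovich space}

Let $D(x,r)$ and $\overline D(x,r)$ be the open and closed disks in $K$ with center $x$ and radius $r$. Let $\xi_{x,r}\in\PB$ be the point associated with $\overline D(x,r)$, and let $\xi_G:=\xi_{0,1}$. Inclusion of disks extends to a partial order $\preceq$ on the tree $\PB$, with maximum $\infty$. For $\xi\ne\infty$ we put
$$\DB(\xi):=\{\zeta:\zeta\preceq\xi\},\qquad \DB:=\DB(\xi_G),\qquad h(\xi):=-\log\diam(\xi),$$
where $\diam(\xi_{x,r})=r$. The path metric $\rho$ on $\HB$ is complete, and $\rho(\xi,\xi')=h(\xi)-h(\xi')$ when $\xi\preceq\xi'$. We denote the associated length measure by $\len$.

For a nonzero $g\in K(z)$, let $\|g\|_\xi$ be the value at $g$ of the seminorm $\xi$. The function $\log\|g\|_{\xi_{x,r}}$ is continuous and piecewise affine in $\log r$. For all but finitely many $r$,
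\begin{equation}\label{equ:slope}
\frac{d\log\|g\|_{\xi_{x,r}}}{d\log r}=\#\{\text{zeros of $g$ in }\overline D(x,r)\}-\#\{\text{poles of $g$ in }\overline D(x,r)\},
\end{equation}
counted with multiplicity. In particular, $\log\|g\|$ is $(\deg g)$-Lipschitz on $\HB$.

\subsection{Mapping properties}

A nonconstant $F\in K(z)$ has the following properties; see \cite[Chapter 9]{Baker10} and \cite[Chapters 3 and 7]{Benedetto19}.

\begin{itemize}
\item[(M1)] Every segment can be cut into finitely many pieces such that, on the interior of each piece, the local degree of $F$ is constant, $F$ is injective, and $F$ multiplies $\rho$ by that degree. The local degrees at the endpoints of a piece are at least as large.
\item[(M2)] At each $\zeta\in\PB$, the map $F$ sends the directions at $\zeta$ onto the directions at $F(\zeta)$.
\item[(M3)] If $F$ has no pole in $D(x,r)$, then $F(D(x,r))=D(F(x),r')$ and $F(\xi_{x,r})=\xi_{F(x),r'}$, where $r'$ is continuous and strictly increasing in $r$. If $F$ has no pole in $\overline D(x,r)$, then $F$ maps $\DB(\xi_{x,r})$ onto $\DB(F(\xi_{x,r}))$, and it preserves $\prec$ on a slightly larger disk.
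\end{itemize}

For $\xi\in\HB$, define the \emph{distortion}
$$\delta_F(\xi):=\log\|F'\|_\xi-h(\xi)+h(F(\xi)).$$
It is continuous for $\rho$, and $\delta_{G\circ F}=\delta_G\circ F+\delta_F$. The next lemma is known; see \cite[Proposition 3.4]{Favre25}, and \cite{Benedetto14,Jacobs19} for earlier forms. We include the short proof.

\begin{lemma}\label{lem:distortion}
On $\HB$ we have $\kappa(F)\le\delta_F\le0$. Moreover, $\delta_F(\xi)=0$ if $\deg_\xi F=1$.
\end{lemma}
\begin{proof}
Take a segment issuing from $\xi$. Arbitrarily close to $\xi$, it contains points $\xi_{x,r}$ such that $F=\sum_{i\in\mathbb{Z}}a_i(z-x)^i$ on an annulus around $|z-x|=r$ and $\max_{i\ne0}|a_i|r^i$ is attained at a single index $\pm\ell$, with $\ell\ge1$. This maximum is $\diam F(\xi_{x,r})$, and $\ell=\deg_{\xi_{x,r}}F\le\deg_\xi F$. Since $r\|F'\|_{\xi_{x,r}}=\max_i|ia_i|r^i$, we get $\log|\ell|\le\delta_F(\xi_{x,r})\le0$. Now let $\xi_{x,r}$ tend to $\xi$.
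\end{proof}

\subsection{Basic dynamics}

From now on $f\in K(z)$ has degree $d\ge2$, and we abbreviate $\chi:=\chi(f)$. We use the following results; see \cite[Chapters 4, 5, 8, 9 and 12]{Benedetto19}. The last one is Rivera-Letelier's classification theorem \cite{Rivera03}.

\begin{itemize}
\item[(D1)] The map $f$ has a nonrepelling fixed point in $\mathbb{P}^1$ and a periodic point in $J(f)$.
\item[(D2)] If the images of a disk in $K$ under the iterates of some $f^k$ all lie in one bounded set, then the disk is disjoint from $J(f)$.
\item[(D3)] A classical periodic point lies in $J(f)$ if and only if it is repelling. A point $\omega\in\HB$ with $f^k(\omega)=\omega$ and $\deg_\omega f^k\ge2$ lies in $J(f)$.
\item[(D4)] A periodic Fatou component either is attracted to a classical attracting cycle, or has a boundary consisting of finitely many periodic type II points of $J(f)$.
\end{itemize}

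\begin{lemma}\label{lem:cycles}
The inequalities \eqref{equ:chi} hold. Moreover, $L_f(\omega)\ge\chi$ for every periodic point $\omega\in\HB$, whether or not it lies in $J(f)$.
\end{lemma}
\begin{proof}
Classical cycles in $J(f)$ have positive exponents. If $\omega\in\HB$ and $f^k(\omega)=\omega$, then
$$kL_f(\omega)=\delta_{f^k}(\omega)=\sum_{j=0}^{k-1}\delta_f(f^j(\omega))\in[k\kappa(f),0].$$
If $f$ is tame, the points of local degree $1$ are dense in $(\HB,\rho)$, so $\delta_f\equiv0$. With (D1), this proves \eqref{equ:chi}.

Now let $\omega\in\HB$ be a periodic Fatou point. Then $L_f(\omega)=0$ by (D3) and Lemma \ref{lem:distortion}. Its Fatou component is not attracted to a classical cycle. Hence (D4) provides a periodic point in $J(f)\cap\HB$, and so $\chi\le0$.
\end{proof}

\subsection{A normalization}\label{sec:normal}

A M\"obius conjugacy preserves $\chi$. It changes $\log(f^n)^\#$ and $\log\dist$ by amounts bounded independently of $n$. So we are free to choose the coordinate. By (D1) we may assume that $\infty$ is a nonrepelling fixed point. After a scaling, the open disk $\PB\setminus\DB$ around it is mapped into itself. Thus, until the end of Section \ref{sec:proof2}, we assume
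\begin{equation}\label{equ:normal}
f(\infty)=\infty,\qquad f^{-1}(\DB)\subset\DB,\qquad J(f)\subset\DB.
\end{equation}
Then $(f^n)^\#(\xi)=\|(f^n)'\|_\xi$ whenever $f^n(\xi)\in\DB$. Also $\dist(y,z)=\min\{1,|y-z|\}$ whenever $|y|\le1$.

Since $f$ is Lipschitz for the chordal metric, there is $0<\varepsilon\le1$ such that $|f|\le1$ on $D(y,\varepsilon)$ for every $y\in J_I(f)$. In particular, the poles are at distance at least $\varepsilon$ from $J_I(f)$, and the $i$-th Taylor coefficient of $f$ at $y$ has absolute value at most $\varepsilon^{-i}$. It follows that for $y\in J_I(f)$ and $z\in D(y,\varepsilon)$,
\begin{align}
|f(z)-f(y)|&\le\max\{|f'(y)|,\varepsilon^{-2}|z-y|\}\,|z-y|,\label{equ:taylor}\\
|f'(y)|&\le\varepsilon^{-2}\dist(y,\Crit(f)).\label{equ:near-crit}
\end{align}

\section{Derivatives along lifted segments}\label{sec:lifts}

In this section we estimate how $\log\|(f^k)'\|$ varies along a lifted segment, uniformly in $k$. We set
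$$\beta:=3d+3.$$

\subsection{Lifts}

Let $I$ be an interval with smallest element $0$, and let $\gamma_k:I\to\HB$ parametrize a segment by arc length. A \emph{lift} of $\gamma_k$ under $f^k$ is a continuous map $\gamma_0:I\to\HB$ with $f^k\circ\gamma_0=\gamma_k$.

There is a lift starting at any prescribed point of $f^{-k}(\gamma_k(0))$. Indeed, a lift defined on $[0,s]$ can be prolonged by (M1) and (M2). A lift defined on $[0,s[$ is $1$-Lipschitz, so it extends to $s$ by completeness. Hence a maximal lift is defined on all of $I$.

Given a lift, put $\gamma_j:=f^j\circ\gamma_0$ for $0\le j\le k$, and
$$\psi(s):=\log\|(f^k)'\|_{\gamma_0(s)}.$$
Each $\gamma_j$ is injective, so it parametrizes a segment, and $\psi$ is continuous and piecewise affine. By (M1), outside a finite set of parameters, $\gamma_j$ has a locally constant speed $\sigma_j(s)$, with
$$\sigma_k=1\quad\text{and}\quad\sigma_{j+1}(s)=\deg_{\gamma_j(s)}f\cdot\sigma_j(s).$$

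\begin{lemma}\label{lem:lipschitz}
For $0\le j\le k$ and almost every $s\in I$,
$$\Big|\frac{d}{ds}\log\|(f^j)'\|_{\gamma_0(s)}\Big|\le\beta\sigma_j(s).$$
In particular, $\psi$ is $\beta$-Lipschitz.
\end{lemma}
\begin{proof}
We have
$$\log\|(f^j)'\|_{\gamma_0(s)}=h(\gamma_0(s))-h(\gamma_j(s))+\sum_{i=0}^{j-1}\delta_f(\gamma_i(s)).$$
The first two terms contribute at most $\sigma_0+\sigma_j\le2\sigma_j$ to the absolute value of the derivative. If $\sigma_{i+1}(s)=\sigma_i(s)$, then $\delta_f\circ\gamma_i$ vanishes near $s$ by Lemma \ref{lem:distortion}. Otherwise $\sigma_i(s)\le\sigma_{i+1}(s)-\sigma_i(s)$. Since $\deg f'\le2d$ and $f$ is $d$-Lipschitz for $\rho$, the function $\delta_f$ is $(3d+1)$-Lipschitz. So in both cases the $i$-th term of the sum contributes at most $(3d+1)(\sigma_{i+1}-\sigma_i)$. Adding these bounds proves the lemma.
\end{proof}

\subsection{The effect of the poles}\label{sec:poles}

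Let $\mathcal P$ be the union of the segments $[a,\xi_G]$, where $a$ runs over the poles of $f$ in $\overline D(0,1)$, and set
$$\mathcal S:=f(\mathcal P)\cap\DB.$$
Points close to a pole are mapped outside $\DB$. Hence $\mathcal S$ is a finite union of compact segments of $\HB$, possibly reduced to points, and $\len(\mathcal S)<\infty$. For a polynomial, $\mathcal S$ is empty.

Suppose now that $\gamma_k$ lies in $\DB$ and is \emph{descending}, meaning that $\gamma_k(s')\prec\gamma_k(s)$ for $s<s'$. By \eqref{equ:normal}, every $\gamma_j$ lies in $\DB$. For $s$ in the interior of $I$, the points $\gamma_j(s)$ are of type II or III. Let $j(s)$ be the smallest $j\in\{0,\dots,k\}$ such that $f^{k-j}$ has no pole in $\DB(\gamma_j(s))$. Let $N(s)$ be the number of zeros of $(f^{k-j(s)})'$ in $\DB(\gamma_{j(s)}(s))$, counted with multiplicity.

\begin{lemma}\label{lem:poles}
Write $j=j(s)$.
\begin{enumerate}
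\item For $j\le i\le k$, the map $f^{i-j}$ sends $\DB(\gamma_j(s))$ onto $\DB(\gamma_i(s))$, and $\gamma_i(s')\prec\gamma_i(s)$ for all $s'>s$. The function $s\mapsto j(s)$ is nonincreasing.
\item If $j\ge1$, then $\gamma_j(s)\in\mathcal S$.
\item For almost every $s$, we have $\psi'(s)\le0$ if $j=0$, and $\psi'(s)\le(\beta-N(s))\sigma_j(s)$ if $j\ge1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Since $\infty$ is fixed, a pole of $f^{i-j}$ is a pole of $f^{k-j}$. So (M3) applies to each $f^{i-j}$ on $\DB(\gamma_j(s))$. If $\gamma_j$ moved towards $\infty$ just after $s$, then so would $\gamma_k$. Hence $\gamma_j$ enters a direction at $\gamma_j(s)$ that does not contain $\infty$, and it stays there because it is injective. Thus $\gamma_j(s')\prec\gamma_j(s)$ for $s'>s$. This gives $j(s')\le j$ and, by (M3), $\gamma_i(s')\prec\gamma_i(s)$.

(2) If $f$ had no pole in $\DB(\gamma_{j-1}(s))$, it would map this disk onto $\DB(\gamma_j(s))$, contradicting the minimality of $j$. Therefore $\gamma_{j-1}(s)\in\mathcal P$.

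(3) For $s'$ near $s$, write
$$\psi(s')=\log\|(f^{k-j})'\|_{\gamma_j(s')}+\log\|(f^j)'\|_{\gamma_0(s')}.$$
By (1) and \eqref{equ:slope}, for almost every $s$ the first term has derivative $-N(s)\sigma_j(s)$ at $s'=s$. The second term vanishes if $j=0$. Otherwise we apply Lemma \ref{lem:lipschitz} to it.
\end{proof}

\subsection{A closing argument}

We can now compare an iterated preimage of $\xi_G$ with a periodic point.

\begin{proposition}\label{prop:closing}
If $k\ge1$ and $f^k(\eta)=\xi_G$, then
$$\log\|(f^k)'\|_\eta\ge k\chi-\beta\len(\mathcal S).$$
\end{proposition}
\begin{proof}
Write $F=f^k$. If $\eta=\xi_G$, apply Lemma \ref{lem:cycles}. Otherwise $\eta\prec\xi_G$ by \eqref{equ:normal}.

We first construct a fixed point of $F$. Put $\eta_0:=\eta$. Given $\eta_i\prec F(\eta_i)$, let $\ell_i:=\rho(\eta_i,F(\eta_i))$. Lift the first third of the segment from $F(\eta_i)$ to $\eta_i$ under $F$, starting at $\eta_i$, and let $\eta_{i+1}$ be the endpoint of the lift. The point $F(\eta_{i+1})$ lies above $\eta_i$ at distance $2\ell_i/3$, while $\rho(\eta_i,\eta_{i+1})\le\ell_i/3$. Hence $\eta_{i+1}\prec F(\eta_{i+1})$, and the construction continues. By concatenation we get a descending path $\gamma_k$ that starts at $\xi_G$ and passes through the points $F(\eta_i)$, together with a lift $\gamma_0$ that starts at $\eta$. Both are defined on $I=[0,\sum_i\ell_i/3[$.

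If $\sum_i\ell_i<\infty$, the two paths converge to the same point $\omega\in\HB$, which is fixed by $F$. If $\sum_i\ell_i=\infty$, the disks $\DB(F(\eta_i))$ shrink to a point $\omega\in K$. Again both paths converge to $\omega$, and $F(\omega)=\omega$. In this second case $\omega\prec\eta_i\prec F(\eta_i)$ for large $i$. So $F$ maps arbitrarily small disks around $\omega$ onto strictly larger ones, and $\omega$ is repelling. In either case, Lemma \ref{lem:cycles} and (D3) give
\begin{equation}\label{equ:omega}
\log\|F'\|_\omega\ge k\chi.
\end{equation}

Next consider the intervals $E_j:=\{s:j(s)=j\}$. By Lemma \ref{lem:poles},
\begin{equation}\label{equ:variation}
\log\|F'\|_\omega-\log\|F'\|_\eta\le\beta\sum_{j=1}^k\int_{E_j}\sigma_j(s)\,ds=\beta\sum_{j=1}^k\len(\gamma_j(E_j)),
\end{equation}
and the sets $\gamma_j(E_j)$ in this sum lie in $\mathcal S$. We claim that they are pairwise disjoint. Suppose that $\tau=\gamma_i(s)=\gamma_j(s')$ with $i<j$, $s\in E_i$ and $s'\in E_j$. By Lemma \ref{lem:poles}(1), we have $s>s'$, the map $f^{j-i}$ sends $\DB(\tau)$ onto $\DB(\gamma_j(s))$, and $\gamma_j(s)\prec\gamma_j(s')=\tau$. By the Schwarz lemma, $f^{j-i}$ is a strict contraction of this disk. So all of $\DB(\tau)$ is attracted to a classical attracting cycle. But $f^{k-i}(\DB(\tau))=\DB(\gamma_k(s))$ contains the periodic point $\omega$, which is nonclassical or repelling. This contradiction proves the claim.

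The right side of \eqref{equ:variation} is therefore at most $\beta\len(\mathcal S)$, and \eqref{equ:omega} finishes the proof.
\end{proof}

\section{A subaction for the derivative}\label{sec:potential}

For $\xi\in\DB\cap\HB$, define
$$u(\xi):=\inf\big\{\log\|(f^k)'\|_\zeta-k\chi:\ k\ge0,\ f^k(\zeta)=\xi\big\}.$$

\begin{lemma}\label{lem:u}
The function $u$ is finite and $\beta$-Lipschitz, and
\begin{equation}\label{equ:u-bounds}
-\beta\len(\mathcal S)-\beta h(\xi)\le u(\xi)\le0.
\end{equation}
If $\xi$ and $f(\xi)$ lie in $\DB\cap\HB$, then
\begin{equation}\label{equ:subaction}
\log\|f'\|_\xi\ge\chi+u(f(\xi))-u(\xi).
\end{equation}
\end{lemma}
\begin{proof}
Taking $k=0$ gives $u\le0$, and Proposition \ref{prop:closing} gives $u(\xi_G)\ge-\beta\len(\mathcal S)$. Given $\xi,\xi'$ and a point $\zeta\in f^{-k}(\xi)$, lift $[\xi,\xi']$ starting at $\zeta$ and apply Lemma \ref{lem:lipschitz}. Taking the infimum over $k$ and $\zeta$ yields $u(\xi')\le u(\xi)+\beta\rho(\xi,\xi')$. This proves \eqref{equ:u-bounds} and the Lipschitz bound. Finally, $f^k(\zeta)=\xi$ implies $f^{k+1}(\zeta)=f(\xi)$, so \eqref{equ:subaction} follows from the chain rule.
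\end{proof}

The Lipschitz bound is too weak on the segment $]c,\xi_G]$, which has infinite length. There we use the following statement, which says that the total increase of $u$ on the way down is bounded.

\begin{proposition}\label{prop:monotone}
Let $c\in\overline D(0,1)$, and let
$$c\prec\xi_0\preceq\xi_0'\preceq\xi_1\preceq\xi_1'\preceq\dots\preceq\xi_q\preceq\xi_q'\preceq\xi_G.$$
Then
$$\sum_{l=0}^q\big(u(\xi_l)-u(\xi_l')\big)\le\beta^2\len(\mathcal S).$$
\end{proposition}
\begin{proof}
Put $\Gamma:=\ ]c,\xi_G]$. For $t\ge0$, let $\mathcal S_t$ be the set of $\tau\in\mathcal S$ such that $f^t(\tau)\in\Gamma$ and fewer than $\beta$ of the indices $0\le i<t$ satisfy $f^i(\tau)\in\Gamma$. A point of $\mathcal S$ belongs to at most $\beta$ of the sets $\mathcal S_t$. Hence
$$\nu(E):=\beta\sum_{t\ge0}\len\big(\mathcal S_t\cap f^{-t}(E)\big)$$
defines a Borel measure on $\Gamma$ of total mass at most $\beta^2\len(\mathcal S)$. It suffices to show that
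\begin{equation}\label{equ:nu}
u(\xi)\le u(\xi')+\nu(\,]\xi,\xi'[\,)\qquad\text{whenever } c\prec\xi\prec\xi'\preceq\xi_G.
\end{equation}

Let $f^k(\zeta')=\xi'$, and let $\gamma_k$ be the descending path from $\xi'$ to $\xi$. Take a lift starting at $\zeta'$, and call its endpoint $\zeta$. By Lemma \ref{lem:poles}, at almost every $s$ with $\psi'(s)>0$, the index $j=j(s)$ satisfies
$$j\ge1,\qquad\tau:=\gamma_j(s)\in\mathcal S,\qquad N(s)<\beta,\qquad\psi'(s)\le\beta\sigma_j(s).$$
Set $t=k-j$. No factor of $(f^t)'=\prod_{i=0}^{t-1}f'\circ f^i$ has a pole in $\DB(\tau)$. Suppose that $c$ is a critical point of $f$. If $i<t$ and $f^i(\tau)\in\Gamma$, then $c\in f^i(\DB(\tau))$, so the factor $f'\circ f^i$ has a zero in $\DB(\tau)$. There are thus at most $N(s)<\beta$ such indices $i$, and $\tau\in\mathcal S_t$. Since each $\gamma_j$ is injective, integration gives
$$\log\|(f^k)'\|_\zeta-\log\|(f^k)'\|_{\zeta'}\le\beta\sum_{t=0}^{k-1}\len\big(\mathcal S_t\cap f^{-t}(\,]\xi,\xi'[\,)\big)\le\nu(\,]\xi,\xi'[\,).$$
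Taking the infimum over $k$ and $\zeta'$ proves \eqref{equ:nu}.
\end{proof}

\noindent\textbf{Standing hypothesis for Proposition \ref{prop:monotone}.} The point $c$ is a critical point of $f$, as it is everywhere in this paper. The proof uses this, and the proposition is asserted only for such $c$.

\section{Lower bound of Lyapunov exponents}\label{sec:proof1}

In this section we introduce telescopes and prove Theorems \ref{thm:general}(1) and \ref{thm:bound}.

\subsection{Telescopes}

Let $Z\subset K$ be a set of at most $3d$ points that contains the poles of $f$ in $K$. For $y\in K$, let $R_Z(y)$ be the minimum of $1$ and the numbers $|y-z|$ with $z\in Z$. Fix $x\in J_I(f)$ and $n\ge1$, write $x_j:=f^j(x)$, and assume that
$$\Delta:=\min_{0\le j<n}R_Z(x_j)>0.$$

\begin{definition}
A \emph{telescope} along $x_0,\dots,x_n$ consists of positive numbers $R_0,\dots,R_{n-1}$ and $r_1,\dots,r_n$ such that
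\begin{enumerate}
\item $r_n=1$, and $r_j\le R_j$ for $1\le j<n$;
\item for $0\le j<n$, the radius $R_j$ is the largest $R\le R_Z(x_j)$ with $f(D(x_j,R))\subset D(x_{j+1},r_{j+1})$.
\end{enumerate}
We then write $\eta_j:=\xi_{x_j,R_j}$ and $\zeta_j:=\xi_{x_j,r_j}$.
\end{definition}

A telescope is built backwards. By (M3), $r_{j+1}$ determines $R_j$, and then any $r_j\in\ ]0,R_j]$ may be chosen. We have $\zeta_n=\xi_G$ and $f(\eta_j)\preceq\zeta_{j+1}$, and
\begin{equation}\label{equ:chain}
f^{j-i}(D(x_i,R_i))\subset f(D(x_{j-1},R_{j-1}))\subset D(x_j,r_j)\qquad\text{for }0\le i<j\le n.
\end{equation}

\begin{proposition}\label{prop:telescope}
Every telescope satisfies
$$\sum_{j=0}^{n-1}\log\|f'\|_{\eta_j}\ge n\chi+\sum_{j=0}^{n-1}\big(u(\zeta_{j+1})-u(\eta_j)\big)-\beta\rho(\xi_G,f(\xi_G))+3d^2\beta\log\Delta.$$
\end{proposition}
\begin{proof}
For $1\le j\le n$, let $I_j:=\ ]f(\eta_{j-1}),\zeta_j[$, which may be empty. Lemma \ref{lem:u} gives
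$$\log\|f'\|_{\eta_j}\ge\chi+u(\zeta_{j+1})-u(\eta_j)-\beta\len(I_{j+1}).$$
So it is enough to show that
\begin{equation}\label{equ:loss}
\sum_{j=1}^n\len(I_j)\le\rho(\xi_G,f(\xi_G))-3d^2\log\Delta.
\end{equation}

The segments $I_j$ are pairwise disjoint. Indeed, a point of $I_i\cap I_j$ with $i<j$ corresponds to a closed disk $\overline D$ containing $x_i$ and $x_j$, with
$$f(D(x_{j-1},R_{j-1}))\subset\overline D\subset D(x_i,R_i).$$
By \eqref{equ:chain}, $f^{j-i}(\overline D)\subset\overline D$. Since $x_i\in J(f)$, this contradicts (D2).

Now consider the tree
$$T:=\{\xi_G\}\cup\{\xi_{z,r}:z\in Z,\ |z|\le1,\ \Delta\le r\le1\},$$
whose length is at most $-3d\log\Delta$. The set $T':=f(T)\cup[\xi_G,f(\xi_G)]$ is connected, and its length is at most the right side of \eqref{equ:loss}. If $I_j\ne\emptyset$, the maximality of $R_{j-1}$ forces $R_{j-1}=R_Z(x_{j-1})$, so $\eta_{j-1}\in T$. Then $I_j\subset[f(\eta_{j-1}),\xi_G]\subset T'$. This proves \eqref{equ:loss}.
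\end{proof}

\subsection{Orbits and measures}

\begin{proof}[Proof of Theorem \ref{thm:general}(1)]
We may assume that none of $x_0,\dots,x_{n-1}$ is critical. Let $Z$ be the set of poles and critical points of $f$ in $K$, and take the telescope with $r_j=R_j$ for $1\le j<n$. The function $f'$ has no zero or pole in $D(x_j,R_j)$, so $\|f'\|_{\eta_j}=|f'(x_j)|$. The sum involving $u$ in Proposition \ref{prop:telescope} reduces to $u(\xi_G)-u(\eta_0)$, which is at least $-\beta\len(\mathcal S)$ by \eqref{equ:u-bounds}. Finally, $R_Z(y)\ge\varepsilon\dist(y,\Crit(f))$ for $y\in J_I(f)$, and $3d^2\beta\le\theta$. The inequality follows, with $\alpha$ independent of $x$ and $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The function $\phi:=\log f^\#$ is bounded above. By Birkhoff's theorem, $L_f$ exists in $[-\infty,\infty[$ almost everywhere, and $\int L_f\,d\mu=\int\phi\,d\mu$. It suffices to prove that $L_f\ge\chi$ almost everywhere. Integrability then follows, and the measures carried by cycles show that the infimum equals $\chi$.

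For $\xi\in J(f)\cap\HB$, the definition of $u$ and \eqref{equ:u-bounds} give
$$\log(f^n)^\#(\xi)\ge n\chi+u(f^n(\xi))\ge n\chi-\beta\len(\mathcal S)-\beta h(f^n(\xi)).$$
Apply the Poincar\'e recurrence theorem to the Borel sets $\{h\le M\}$, $M\in\mathbb{N}$. For almost every such $\xi$, the sequence $h(f^n(\xi))$ has a bounded subsequence, and therefore $L_f(\xi)\ge\chi$.

On $J_I(f)$, we first check that $\phi$ is integrable; compare \cite{Przytycki93} and \cite[Corollaire 3.7]{Favre25}. Let $\phi_M:=\max\{\phi,-M\}$ with $M>0$. By \eqref{equ:taylor},
$$|f(z)-f(y)|\le p^{\phi_M(y)}|z-y|\qquad\text{if }y\in J_I(f)\text{ and }|z-y|<\varepsilon^2p^{-M}.$$
If the Birkhoff sums of $\phi_M$ at some $x\in J_I(f)$ were bounded above, the images of a small disk around $x$ would all remain small, contrary to (D2). Hence $\int_{J_I(f)}\phi_M\,d\mu\ge0$ for every $M$. By monotone convergence, $\phi$ is integrable on $J_I(f)$.

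By \eqref{equ:near-crit}, the function $\log\dist(\cdot,\Crit(f))$ is also integrable on $J_I(f)$. So for almost every $x\in J_I(f)$, the numbers $\log\dist(f^n(x),\Crit(f))$ are finite and are $o(n)$. Theorem \ref{thm:general}(1) now gives $L_f(x)\ge\chi$.
\end{proof}

\section{Lower Lyapunov exponents at critical values}\label{sec:proof2}

For the orbit of a critical point $c$, we leave $c$ out of the set $Z$. We avoid it instead through the choice of the radii $r_j$.

\begin{proof}[Proof of Theorem \ref{thm:general}(2)]
Let $x_j:=f^j(c)$ and fix $n\ge2$. We estimate $(f^{n-1})'(f(c))$, and we may assume that $\Delta_{n-1}(c)>0$. A periodic critical point is attracting, so $x_j\ne c$ for $j\ge1$. Let $Z$ consist of the poles of $f$ in $K$ and the critical points in $K\setminus\{c\}$. Take the telescope along $x_0,\dots,x_n$ with
$$r_j:=\min\{R_j,|x_j-c|\}\qquad\text{for }1\le j<n.$$
Call $j\in\{0,\dots,n-1\}$ a \emph{critical time} if $c\in D(x_j,R_j)$. Let $0=j_0<j_1<\dots<j_q$ be the critical times, and put $j_{q+1}:=n$.

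At a noncritical time $j$, we have $\zeta_j=\eta_j$ and $\|f'\|_{\eta_j}=|f'(x_j)|$. In the disk $D(c,R_Z(c))$, the function $f'$ has no pole and vanishes only at $c$, to order $m-1$. So $|f'(z)|=a|z-c|^{m-1}$ there, where $a>0$ depends only on $f$ and $c$. At a critical time $j$, we have $D(x_j,R_j)=D(c,R_j)\subset D(c,R_Z(c))$. Therefore
\begin{equation}\label{equ:critical-time}
\begin{aligned}
\eta_{j_l}&=\xi_{c,R_{j_l}},&\qquad \|f'\|_{\eta_{j_l}}&=aR_{j_l}^{m-1}&&\quad\text{for }0\le l\le q,\\
\zeta_{j_l}&=\xi_{c,r_{j_l}},& |f'(x_{j_l})|&=ar_{j_l}^{m-1}&&\quad\text{for }1\le l\le q.
\end{aligned}
\end{equation}

We claim that $R_{j_l}\le r_{j_{l+1}}$ for $0\le l\le q$. For $l=q$ this holds because $r_n=1$. Let $i<j$ be consecutive critical times, and suppose that $r_j<R_i$. Since $r_j=|x_j-c|$, we get $D(x_j,r_j)\subset D(c,R_i)=D(x_i,R_i)$. By \eqref{equ:chain}, $f^{j-i}$ then maps $D(c,R_i)$ into itself, contrary to (D2). This proves the claim, and hence
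$$c\prec\eta_{j_0}\preceq\zeta_{j_1}\preceq\eta_{j_1}\preceq\dots\preceq\eta_{j_q}\preceq\zeta_{j_{q+1}}=\xi_G.$$

Set
$$P:=\sum_{j=0}^{n-1}\log\|f'\|_{\eta_j}\qquad\text{and}\qquad G:=\sum_{l=0}^q\log\frac{r_{j_{l+1}}}{R_{j_l}}\ge0.$$
In the sum involving $u$ in Proposition \ref{prop:telescope}, the noncritical times cancel. Since $c$ is critical, Proposition \ref{prop:monotone} applies and gives
$$\sum_{j=0}^{n-1}\big(u(\zeta_{j+1})-u(\eta_j)\big)=\sum_{l=0}^q\big(u(\zeta_{j_{l+1}})-u(\eta_{j_l})\big)\ge-\beta^2\len(\mathcal S).$$
Moreover $\Delta\ge\varepsilon R_Z(c)\Delta_{n-1}(c)$. So there is $C>0$, depending only on $f$ and $c$, such that
\begin{equation}\label{equ:P}
P\ge n\chi-C+3d^2\beta\log\Delta_{n-1}(c).
\end{equation}

On the other hand, $\delta_f\le0$ and $f(\eta_j)\preceq\zeta_{j+1}$ imply $\|f'\|_{\eta_j}\le r_{j+1}/R_j$. Summing the logarithms gives $P\le G$. By \eqref{equ:critical-time} and $r_{j_{q+1}}=1$,
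\begin{align*}
\log|(f^{n-1})'(f(c))|&=\sum_{j=1}^{n-1}\log|f'(x_j)|\\
&=P-\log a+(m-1)\Big(\sum_{l=1}^q\log r_{j_l}-\sum_{l=0}^q\log R_{j_l}\Big)\\
&=P+(m-1)G-\log a.
\end{align*}
Since $G\ge\max\{0,P\}$, this is at least $\max\{P,mP\}-\log a$. Using \eqref{equ:P} and $3d^2\beta m\le\theta$, we conclude that
$$\log|(f^{n-1})'(f(c))|\ge n\max\{\chi,m\chi\}-mC-\log a+\theta\log\Delta_{n-1}(c).$$
Replace $n$ by $n+1$. As there are finitely many critical points, one constant $\alpha$ serves for all of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The critical points other than $c$ lie in the open Fatou set, so they are at positive distance from $J_I(f)$. Thus $\inf_n\Delta_n(c)>0$, and Theorem \ref{thm:general}(2) gives \eqref{equ:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:several}]
The first assertion and the ``only if'' part follow from Theorem \ref{thm:general}(2). The ``if'' part follows from \eqref{equ:near-crit}, which gives $|(f^n)'(f(c))|\le\varepsilon^{-2n}\Delta_n(c)$.
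\end{proof}

\section{Examples}\label{sec:ex}

The two examples below prove the two parts of Proposition \ref{prop:sharp}. In the first, every Julia cycle but one has the same exponent.

\begin{example}\label{ex:positive}
Let $m\ge2$ with $|m(m+1)|=1$, let $|\lambda|>1$, and put $f(z)=\lambda z(z-1)^m$. Then
$$f'(z)=\lambda(z-1)^{m-1}\big((m+1)z-1\big).$$
Every point outside $\DB$ escapes to $\infty$. So does the critical point $1/(m+1)$, since its image has absolute value $|\lambda|$. The critical point $c=1$ has local degree $m$ and is mapped to the repelling fixed point $0$. Hence $c$ is the only Julia critical point, and $L_f(f(c))=\log|\lambda|$.

If $\xi\in J(f)$, then $\|f\|_\xi\le1$, so $\|z\|_\xi<1$ or $\|z-1\|_\xi<1$. In both cases $\|(m+1)z-1\|_\xi=1$. For $\xi\ne0$ it follows that
$$\|f'\|_\xi=|\lambda|\,\|z-1\|_\xi^{m-1}=|\lambda|^{1/m}\left(\frac{\|z\|_{f(\xi)}}{\|z\|_\xi}\right)^{1-1/m}.$$
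Thus every cycle in $J(f)$ other than $\{0\}$ has exponent $\frac1m\log|\lambda|$. Such cycles exist, since the roots of $\lambda(z-1)^m=1$ are repelling fixed points. Therefore $L_f(f(c))=m\chi(f)>0$.
\end{example}

In the second example the critical orbit makes longer and longer visits near a type II fixed point of local degree $N$. The contraction produced by such visits when $|N|<1$ is the mechanism behind Benedetto's wandering domains \cite{Benedetto02}. We find the parameter by perturbing maps with a preperiodic critical point, as in \cite{Rivera05}, and by a category argument, as in \cite[Example 7.1]{Nie22}.

\begin{example}\label{ex:negative}
Let $N\ge2$. For $\lambda\in K$ with $|\lambda|>1$ and $t\in D(0,1)$, put
$$g_t(z):=z^N\big(\lambda(1-z)^2+t(N+1-Nz)\big).$$
Then $g_t(1)=t$ and
$$g_t'(z)=z^{N-1}(1-z)\big(\lambda(N-(N+2)z)+tN(N+1)\big).$$
Points with $|z|>1$ escape to $\infty$, and $|g_t(z)|=|\lambda||z|^N$ for $|z|<1$. The finite critical points are the fixed point $0$, the point $c=1$, and a third point. As $|\lambda|\to\infty$, the third point tends to $N/(N+2)$ and its image tends to $\infty$, uniformly in $t$. Fix $\lambda$ so large that this point escapes for all $t$, and that
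$$|\lambda|^{-1/2}<|2|\qquad\text{and}\qquad|\lambda|^{-1/N}<|N|.$$
A fixed point $w\in D(1,1)$ satisfies $|w-1|=|\lambda|^{-1/2}$. It is repelling, because $|g_t'(w)|=|2||\lambda|^{1/2}=:\Lambda>1$.

Consider the polynomials $Q_n(t):=g_t^n(1)$. Let $\mathcal M$ be the set of $t\in D(0,1)$ for which some $Q_n(t)$ is a fixed point of $g_t$ in $D(1,1)$. We will use that if a polynomial maps a closed disk $B$ over a closed disk $\overline D$, then it maps some closed subdisk of $B$ exactly onto $\overline D$.

\smallskip
\emph{Step 1. If $B\subset D(0,1)$ is a closed disk with $Q_n(B)\supset\overline D(0,1)$, then $B$ meets $\mathcal M$.} Choose $s\in|K^\times|$ with $|\lambda|^{-1/2}<s<1$, and a closed disk $B'\subset B$ with $Q_n(B')=\overline D(1,s)$. On $B'$, the polynomial $Q_{n+1}-Q_n$ has absolute value $1$ where $Q_n=1$, and absolute value $|\lambda|s^2>1$ where $|Q_n-1|=s$. So it has a zero in $B'$, and this zero lies in $\mathcal M$. Taking $n=2$ and $B=\overline D(0,|\lambda|^{-1/N})$ shows that $\mathcal M\ne\emptyset$.

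\smallskip
\emph{Step 2. If $t_0\in\mathcal M$ and $B=\overline D(t_0,r)\subset D(0,1)$ with $r>0$, then $Q_n(B)\supset\overline D(0,1)$ for some $n$.} Suppose not. Since $|Q_n(t_0)|\le1$, we then have $|Q_n|\le1$ on $B$ for all $n$, and so $|Q_n(t)-Q_n(t_0)|\le|t-t_0|/r$. Let $w=Q_{n_0}(t_0)$ be the fixed point on which the critical orbit lands. For $(t,z,z')$ near $(t_0,w,w)$ we have $|g_t(z)-g_t(z')|=\Lambda|z-z'|$. Hence for $t$ near $t_0$ and all $n\ge n_0$,
$$1\ge|Q_{n+1}(t)-Q_n(t)|=\Lambda^{n-n_0}|Q_{n_0+1}(t)-Q_{n_0}(t)|.$$
It follows that $Q_{n_0+1}=Q_{n_0}$ as polynomials. This is impossible, because the orbit of $1$ escapes when $|\lambda|^{-1/N}<|t|<1$.

\smallskip
\emph{Step 3. The choice of $t$.} The closure $X\subset D(0,1)$ of $\mathcal M$ is a nonempty complete metric space, and $|Q_n|\le1$ on $X$ for all $n$. For $k\ge1$, consider the open subsets
\begin{align*}
U_k&:=\{t\in X:|(g_t^n)'(t)|>k\ \text{for some }n\},\\
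V_k&:=\{t\in X:\log|(g_t^n)'(t)|<n(\log|N|+1/k)\ \text{for some }n\ge k\}.
\end{align*}
For $t\in\mathcal M$, the orbit of $t$ contains no critical point and lands on a repelling fixed point. So $U_k$ contains $\mathcal M$ and is dense.

To see that $V_k$ is dense, define $s_0:=1$ and $|\lambda|s_{i+1}^N=s_i$. The $s_i$ decrease to $|\lambda|^{-1/(N-1)}$. For $i\ge1$ and $|z|\le s_i$ we have $|g_t'(z)|\le|\lambda N|s_i^{N-1}$, and this bound tends to $|N|$. Also $|g_t'|\le|\lambda|$ on $\overline D(0,1)$. Take $t_0$, $B$ and $n$ as in Step 2. Given $M\ge1$, choose a closed disk $B'\subset B$ with $Q_n(B')=\overline D(0,s_M)$. For $0\le i\le M$, the disk $Q_{n+i}(B')$ contains $0$, and the maximum of $|Q_{n+i}|$ on $B'$ is $s_{M-i}$. In particular $Q_{n+M}(B')=\overline D(0,1)$, and Step 1 provides $t\in B'\cap\mathcal M$. For this parameter,
$$\log|(g_t^{n+M-1})'(t)|\le(n-1)\log|\lambda|+\sum_{i=1}^M\log\big(|\lambda N|s_i^{N-1}\big)=M\log|N|+o(M).$$
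So $t\in V_k$ if $M$ is large, and $V_k$ is dense.

By Baire's theorem there is $t\in\bigcap_k(U_k\cap V_k)$. Let $f=g_t$. The orbit of $t=f(c)$ is bounded, while the derivatives $(f^n)'(t)$ are unbounded. So the iterates are not equicontinuous near $t$, and $c$ is the only Julia critical point of $f$. Also $L_f^-(f(c))\le\log|N|$. By \eqref{equ:chi} and Theorem \ref{thm:main},
$$\kappa_{N+2}\le\kappa(f)\le\chi(f)\le L_f^-(f(c))\le\log|N|.$$
When $\log|N|=\kappa_{N+2}$, all these numbers are equal.
\end{example}

\end{document}
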